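# Magnon Fluctuations and First-order Antiferromagnetic Ordering in Spinor Quantum Optical Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavity light can order lattice bosons antiferromagnetically. Simulations have found first-order transitions into this order and attributed them to competition with the intrinsic magnetism of the atoms. Here we prove that in one dimension the transition is first order in the thermodynamic limit, far on the superfluid side, even without intrinsic magnetic interactions. At any fixed filling and sufficiently small $U/t_0>0$, the staggered magnetization jumps from below any prescribed power of $U/t_0$ to at least order $(U/t_0)^{3/2+\epsilon}$. The ideal gas and Gross–Pitaevskii theory both give a continuous transition. The jump comes from zero-point fluctuations of magnons, and it persists for weak intrinsic interactions of either sign.

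Optical cavities give ultracold atoms interactions of infinite range. These have been combined with optical lattices [1] and made spin dependent [2]. Lozano-Méndez, Cásares and Caballero-Benítez joined both ingredients in the spinor quantum optical lattice (SQOL) [3]. Using exact diagonalization and DMRG, they found first-order transitions between ferromagnetic (F) and antiferromagnetic (AF) states when the cavity coupling $V_Q$ competes with the local magnetic coupling $V_C$.

Gutzwiller studies in two dimensions later added an AF supersolid and a first-order boundary of the AF insulator [4]. At fixed chemical potential they also give a discontinuous supersolid boundary [5]. For spin models in cavities, first-order onsets follow from exact solutions or from a divergent susceptibility of the matter [6,7]. Soft modes are known to change the order of transitions [8], and this has been argued for cavity-free spinor condensates within Bogoliubov theory [9]. To our knowledge, the order of AF self-organization in the weakly interacting SQOL has not been determined beyond mean field.

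Here we determine it for the chain at fixed filling. The proof treats the full many-body ground state, with no occupation cutoff and no assumption of condensation.

*Effective model.* We take the SQOL with staggered coupling and components $\uparrow,\downarrow$, as in the simulations of [3], without Zeeman shift:

$$\mathcal H=-t_0\sum_{i,\sigma}(b^\dagger_{i\sigma}b_{i+1,\sigma}+\mathrm{H.c.})+\frac U2\sum_i n_i(n_i-1)+\frac{V_C}2\sum_i(S_{z,i}^2-n_i)+\frac{V_Q}{N_s}O^2. \tag{1}$$

Here $S_{z,i}=n_{i\uparrow}-n_{i\downarrow}$, $O=\sum_i(-1)^iS_{z,i}$ and $V_Q<0$. There are $N$ atoms on a ring of even length $N_s$, with $N/N_s\to\rho$. The AF order parameter is $m_\pi=\langle O^2\rangle^{1/2}/N_s$. We set $t_0=1$.

*Cavity induced first-order transition.*

**Theorem.** Fix $\rho>0$, $0<\epsilon\le1/10$ and $p\ge2$. Let $U>0$ be sufficiently small and $-U^{2+\epsilon}\le V_C\le U^{4+\epsilon}$. Put

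$$h_-=\max(U^p,|V_C|^{1/2}),\qquad h_+=\max(U^{3/2+\epsilon},U^{-\epsilon/4}|V_C|^{1/2}).$$

There is $V_*\in(0,\infty)$ such that every sequence of ground states of (1) satisfies

$$\limsup m_\pi\le\rho h_-\quad(|V_Q|<V_*),\qquad \liminf m_\pi\ge\rho h_+/4\quad(|V_Q|>V_*).$$

Since $h_+/h_-\ge U^{-\epsilon/4}$, the order parameter is discontinuous at $V_*$. For $V_C=0$ it jumps from at most $\rho U^p$ to at least $\rho U^{3/2+\epsilon}/4$.

*Magnon fluctuations ($V_C=0$).* This paragraph is heuristic and is not used in the proof. With $\mu=m_\pi/\rho$ and $v=\rho|V_Q|$, the Gross–Pitaevskii energy per site is, up to a constant, $\rho(1-v)\mu^2+\rho\mu^4/4+\dots$. It gives a continuous transition.

Staggering changes the effective repulsion to $U(1+\mu^2)$ within a species and $U(1-\mu^2)$ between species. The magnon frequency then obeys $\omega^2=k^2(k^2+2\rho U\mu^2)$. Its zero-point energy contributes $-(2\rho U)^{3/2}|\mu|^3/6\pi$, which predicts a jump $m_\pi\approx(2\rho U)^{3/2}/3\pi$.

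The energy involved is of order $U^6$, far below the accuracy of Bogoliubov theory. The proof therefore compares the exact ground state with trial states built from it.

*Self-consistent field.* Give atom $a$ a position $x_a$ and a spin $s_a=\pm1$. Write $\eta_a=(-1)^{x_a}$, $\delta_{ab}=\delta_{x_a,x_b}$ and $\varepsilon_a=2-2\cos k_a$. Then $O=\sum_as_a\eta_a$. Define

$$H=H_0+V_CY-hO,\qquad H_0=\sum_a\varepsilon_a+U\sum_{a<b}\delta_{ab},\qquad Y=\sum_{a<b}s_as_b\delta_{ab}.$$

By the Perron–Frobenius theorem, the bosonic ground energy $E_N$ of $H$ is also its lowest energy for distinguishable atoms [10]. Trial states therefore need no symmetry. The limit $e(h)=\lim E_N/N$ exists by the usual subadditivity argument, and it is even and concave.

For $V_C=0$ the lowest energy is concave in each $s_a$. Allowing $s_a=0$ then leaves $e$ unchanged, so the theorem also covers the full spin-1 model.

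The cavity acts as a self-consistent field [11]. Up to a constant and terms $o(N)$,

$$\mathcal H=H+\frac{Nh^2}{4v}-Nv\Big(\frac ON-\frac h{2v}\Big)^2.$$

The limiting ground energy per atom is thus at most the minimum of

$$F_v(h)=e(h)+h^2/4v.$$

For the converse, take a smooth partition $\sum_jJ_j^2=1$ in the variable $O/N$, with pieces of width $\alpha$. A hop changes $O/N$ by $2/N$, so $\|\mathcal H-\sum_jJ_j\mathcal HJ_j\|\le C/N\alpha^2$. On each piece choose $h/2v$ at its center. Letting $N\to\infty$ and then $\alpha\to0$ shows that $2vO/N$ concentrates on the minimizers of $F_v$.

At a minimizer, concavity makes $e$ differentiable, with $-e'(h)=h/2v$. The theorem reduces to the following statement.

**Proposition.** No $h\in[h_-,h_+]$ minimizes $F_v$, for any $v>0$.

*Response and spin correlations.* Fix $h\in[h_-,h_+]$. Then $U^p\le h\le U^{1+\epsilon/4}$ and $|V_C|\le h^2$. Let $\Psi$ be a positive bosonic ground state of $H$ with definite $N_\uparrow$, and put $\mu=\langle O\rangle/N$.

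Expressions with a free label $a$ are averaged over $a$. We write $A\lesssim B$ if $A\le U^{-\delta}B$ for each fixed $\delta>0$, once $U$ is small and then $N$ is large. We write $A=\tilde O(B)$ for $|A|\lesssim B$. The following three lemmas are proved in the Supplemental Material.

**Lemma 1.** There are real, spin-independent local operators $K_a=-K_a^\dagger$ and $R_a=R_a^\dagger$ with $\eta_a=[H_0,K_a]+R_a$, such that

$$\mu=h(\gamma+w)+\tilde O(h^3), \tag{2}$$

$$\gamma=\langle[\eta_a,K_a]\rangle=\tfrac12+o(1),\qquad w=\sum_{b\ne a}\langle s_as_b[\eta_b,K_a]\rangle=O(U).$$

The term $w$ is the contribution of spin correlations to the response. The next lemma limits how positive it can be.

**Lemma 2.** Put $y=2\langle Y\rangle/N=O(1)$ and $\beta^6=h^2\max(w,0)+|V_Cy|+h^4$. There is $Z\ge0$ such that, for every fixed $\delta>0$,

$$|y|\lesssim Z+\beta^2,\qquad w\le-U^{1+\delta}Z+U^{1-\delta}\beta^2. \tag{3}$$

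The last lemma keeps the spatial correlations of $\Psi$, replaces its spin state, and changes the field to $g$.

**Lemma 3.** Suppose $h$ minimizes $F_v$, and let $h\le g\le U^{1/2}$. Then

$$0\le F_v(g)-F_v(h)\le\frac{V_C}2(y'-y)+\frac{g^2}2(w-w')+\tilde O(\Gamma+g^4), \tag{4}$$

where $(y',w',\Gamma)$ comes from any one of three spin states:

1. Polarized: $y'\gtrsim1$, $w'=O(U)$ and $\Gamma=0$.
2. Transverse: $y'=w'=\Gamma=0$.
3. Squeezed: $|y'|\lesssim\lambda/\ell$, $w'\gtrsim U\lambda/\ell$ and $\Gamma=\lambda^2/\ell^3$, where $\lambda=U^{\epsilon/8}$ and $\ell=\lceil U^{-2-\epsilon/4}\rceil$.

*Competition of magnetic configurations.* To prove the Proposition, suppose that $h$ minimizes $F_v$.

First let $|V_C|\le U^{4+\epsilon}$, so that $h\le U^{3/2+\epsilon}$. Put $z=U^{2+\epsilon/2}$. Lemma 2 gives $\beta^6\lesssim z^2(Z+\beta^2)+z^3$, and hence $\beta^2\lesssim z+z^{2/3}Z^{1/3}$. By Young's inequality,

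$$w\le-U^{1+\delta}Z+U^{1-\delta}z,\qquad |y|\lesssim Z+z.$$

Use the squeezed state with $g=U^{3/2+\epsilon/4}$. The terms of (4) proportional to $Z$ have a nonpositive sum, because $g^2U=U^{4+\epsilon/2}$ dominates $|V_C|$. The remaining costs satisfy

$$\Gamma+g^4+g^2Uz+|V_C|(z+\lambda/\ell)\lesssim U^{6+\epsilon}.$$

The gain is $g^2w'\gtrsim U^{6+7\epsilon/8}$, which is larger. This contradicts (4).

Now let $V_C<-U^{4+\epsilon}$, so that $Uh^2\le U^\epsilon|V_C|$. The polarized state with $g=h$ gives $y\ge y'-\tilde O(U^\epsilon)\gtrsim1$. Since $\beta^6\le Ch^2$, Lemma 2 gives $Z\gtrsim1$ and $-w\gtrsim U$.

Use next the transverse state with $g^2=U^{1+\epsilon/2}$. Its gain is $-g^2w\gtrsim U^{2+\epsilon/2}$ and its cost is $\tilde O(U^{2+\epsilon})$. This again contradicts (4), and the Proposition follows.

To finish the proof of the theorem, note that the nonnegative minimizers of $F_v$ are nondecreasing in $v$. They lie below $h_-$ for small $v$, because $h\le2v$. They lie above $h_+$ for large $v$, because $-|h|\le e(h)\le C-|h|$. So they cross the forbidden interval at a single value $v=\rho V_*$. Finally, $-e'$ is nondecreasing, and (2) gives $h/4\le\mu\le h$ at both ends of the interval. These are the stated bounds on $m_\pi$. ∎

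We conclude that first-order AF ordering in the SQOL needs neither an insulator nor a competing local magnetic interaction. The cavity photon number is proportional to $m_\pi^2$ [3], so it jumps as well.

The theorem concerns ground states of (1) in one dimension, and its smallness condition on $U$ is not explicit. It bounds $m_\pi$ below the transition without showing that it vanishes. The exponent $3/2$ agrees with the magnon estimate, but we have not proved a matching upper bound on the jump. Two dimensions and the effect of photon loss remain open.

## Supplemental Material

*A priori bounds.* Write $X=(x_a)$, $\phi(X)^2=\sum_s\Psi(X,s)^2$ and $\hat\Psi=\Psi/\phi$. The symbol $\mathbb E$ averages over $(X,s)$ with weight $\Psi^2$ and over a uniformly chosen atom $a$. This law is invariant under translation by two sites.

A quantity is *negligible* if it is $O(U^j)$ for every $j$. Since $h\ge U^p$, such terms can be absorbed in all our errors. A *short move* displaces a bounded number of atoms, all staying within $U^{-\delta}$ of $x_a$. Here $\delta$ is arbitrarily small, and the resulting powers $U^{-C\delta}$ are absorbed in $\lesssim$.

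For a positive ground state $\psi$ with energy $E$ we use the identity

$$\langle u\psi,(H-E)u\psi\rangle=\sum_{X\sim X'}\psi(X)\psi(X')\,[u(X)-u(X')]^2, \tag{S1}$$

where the sum runs over pairs related by one hop.

**Lemma S.**

(a) $\langle e^{\alpha n_x}\rangle\le C_\alpha$ for all $\alpha$ and $x$.

(b) Outside an event of negligible probability, every short move multiplies $\Psi$ and $\phi$ by $1+\tilde O(U^{1/3})$.

(c) Outside such an event, the atom following $a$ lies within $U^{-\delta}$ of it.

The proof adapts standard methods for Schrödinger operators [12].

**Energy differences.** All pair couplings lie in $[U/2,2U]$. Adding atoms with constant wave function gives $E_N-E_{N-j}\le CUj$. Removing a random atom gives $E_N/N\le E_{N+1}/(N+1)$.

Half of the kinetic energy absorbs the field, since $\varepsilon_a/2\pm h\eta_a\ge-h^2/2$. Split the other half into Neumann cells of fixed length at least $4/\rho$. The cells contain at least $N/4$ disjoint pairs of atoms, each with energy at least $cU$. Hence, with a smaller $c$,

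$$E_{N+1}-E_N\ge E_N/N\ge cU.$$

**Proof of (a).** Let $\rho_j(\mathbf x)$ be the density of ordered $j$-tuples of distinct atoms. Multiply the Schrödinger equation by $\Psi$ and sum over everything except $j$ positions. This gives

$$-\tfrac12\Delta\rho_j+\tfrac U2\sum_{i\le j}\rho_{j+1}(\mathbf x,x_i)\le CUj\rho_j. \tag{S2}$$

The probability distribution $G=U(U-\Delta)^{-1}\delta_x$ obeys $\Delta G\le UG$. Put $a_j=\sum G^{\otimes j}\rho_j$, so that $a_1\le C$.

Apply $\sum Gn^2\ge(\sum Gn)^2$ to the atoms left after $j-1$ have been selected. It gives $\sum G^{\otimes j}\rho_{j+1}(\mathbf x,x_j)\ge a_{j+1}-a_j$. Testing (S2) against $G^{\otimes j}$ therefore yields $a_{j+1}\le Ca_j$.

Dropping the second term of (S2) gives $\rho_j\le e^{Cj}e^{\Delta/(2U)}\rho_j$. The one-particle heat kernel at this time is at most $CG$. Thus $\rho_j(x,\dots,x)\le C^j$, which implies (a).

**Proof of (b).** Let $r_j$ be the factor by which $\Psi$ changes when $x_a$ is shifted by $j$. Run the stationary Feynman–Kac process of $\Psi$ for a time $\tau$. Let $D\in\mathbb Z$ be the displacement of $a$, and put $W=2U\int_0^\tau n_{x_a}\,d\tau'$.

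The free kernel $p_\tau(n)=e^{-2\tau}I_n(2\tau)$ satisfies $p_\tau(n\pm1)\le(1+|n|/\tau)p_\tau(n)$, by the Bessel recurrence. In the Feynman–Kac formula for the shifted configuration, discard the interactions of $a$. Then reweight its paths to the original starting point by $p_\tau(D-j)/p_\tau(D)$. The result is

$$r_j\le\mathbb E\big[\exp\big(2h\tau+W+|j|(|D|+|j|)/\tau\big)\,\big|\,X,s\big].$$

By (a) and Jensen's inequality, $W/(U\tau)$ has bounded exponential moments. So does $D/\sqrt\tau$. Indeed, weighting the hops of $a$ by $e^{\pm\alpha}$ lowers the Hermitian part of $H$ by at most $2(\cosh\alpha-1)$, so $\mathbb Ee^{\alpha D}\le e^{2\tau(\cosh\alpha-1)}$.

With $\tau=1/U$, all moments of $r_j$ are bounded for $|j|\le CU^{-1/2}$. The same holds for inverse moments, because $\mathbb Er_j^{-m}=\mathbb Er_{-j}^{m+2}$.

With $\tau=U^{-2/3}$, we get $\|(r_{\pm1}-1)_+\|_m\le C_mU^{1/3}$. The same change of variables bounds the negative part.

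Markov's inequality and a union bound extend these estimates to all nearby atoms. They also show that negligible events stay negligible after a move, so moves can be composed. The ratio for $\phi$ is the conditional $L^2$ norm of the ratio for $\Psi$. This proves (b).

**Proof of (c).** Let $f$ be a normalized tent function of width $\xi=C_0U^{-1/2}$, and put $P=\sum_af(x_a)^2$. Add an atom in the orbital $f$ to an arbitrary state. For large $C_0$ the variational principle gives $H-E_N\ge U(c'-2P)$ with $c'>0$.

A hop changes $P$ by at most $C\xi^{-2}$. By (a), only $\tilde O(\xi)$ atoms contribute. Apply (S1) to a cutoff function of $P$. For fixed $0<z<z'\le c'/4$ it gives

$$\Pr(P\le z)\lesssim U^{1/2}\Pr(P\le z')+\text{negligible}.$$

Iteration shows that the support of $f$ contains at least $c\xi$ atoms, except with negligible probability.

Suppose a subinterval $I$ of length $U^{-\delta}$ is empty. There are at least $(c\xi|I|)^j$ ways to move $j$ of these atoms into $I$. Each result arises in at most $C_j\xi^j$ ways. By the moment bounds on $r_j$, its weight is $\gtrsim1$ times the original weight, outside a negligible event. Hence $\Pr(I\text{ empty})\lesssim|I|^{-j}$ for every $j$, which proves (c). ∎

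Moving the next atom onto $a$, we also obtain

$$\mathbb E[\,F(x_a)(n_{x_a}-1)]\gtrsim1\qquad\text{if }0\le F\le1\text{ and }\mathbb EF(x_a)\ge c. \tag{S3}$$

*Dressed operators and proof of Lemma 1.* We use a Schrieffer–Wolff iteration combined with a spectral filter [13].

An operator $B_a$ is *local* if it is a finite sum of terms $\sum_{b_1,\dots,b_j}q_{ab_1\dots b_j}$, taken over distinct labels. The kernel $q$ acts on the positions of these atoms and may depend on their spins. It must decay faster than every power of the diameter of its arguments, uniformly in $N$ and $U$. The operator is *even* or *odd* if translation by one site multiplies it by $+1$ or $-1$.

Local operators are closed under adjoints, products and commutators with sums $\sum_bB'_b$. Put $\nu_a=\sum_b(1+|x_a-x_b|)^{-2}$. The absolute row sums of $B_a$ are bounded by a power of $\nu_a$. By Cauchy–Schwarz and Lemma S(a), $\|\nu_a^mB_a\Psi\|\le C_m$, and matrix elements that are not short moves contribute negligibly.

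Let $H^{(a)}$ be $H$ without atom $a$. Choose a real smooth function $\hat f(\omega)=\int f(t)e^{it\omega}dt$ with compact support in $(-\infty,0)$, equal to 1 on $[-4,-\omega_0]$. Since $H^{(a)}-E_N\ge-CU$, for small $U$

$$\int f(t)\,e^{itH^{(a)}}e^{-itH}\Psi\,dt=\hat f(H^{(a)}-E_N)\Psi=0.$$

The evolution $B\mapsto e^{itH^{(a)}}Be^{-itH}$ has generator $i[H,B]-i(H-H^{(a)})B$, which preserves locality. Expand it by Duhamel's formula in $U$, $h$ and $V_C$. Stop each term when it contains $U^n$, $h^2$ or $V_C$, where $n\ge4p$.

Free evolution preserves locality, with bounds polynomial in $t$. The full evolution in each remainder preserves $\|B\Psi\|$. Therefore

$$\|(\tilde A_a-hA'_a)\Psi\|\le Ch^2. \tag{S4}$$

Here $\tilde A_a=A_a+O(U)$ is even and spin independent, $A_a=\hat f(-\varepsilon_a)$, and $A'_a$ is odd. By Hölder's inequality, (S4) holds as $\tilde O(h^2)$ with any weight $\nu_a^m$ inserted.

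Now take an odd kernel $q$, and put $\Pi=\prod_c(1-A_c)$ over its atoms. The kernel changes their total momentum by $\pi$. Choose $\omega_0$ small, depending on the number of atoms. If all incoming momenta lie in the support of $\Pi$, the outgoing kinetic energy then exceeds the incoming one by a fixed amount.

It follows that $\Pi q\Pi=0$. It also follows that $\Pi q+q\Pi=[\sum_c\varepsilon_c,q']$ with $q'$ local, because division by the energy difference is smooth there.

The rest, $(1-\Pi)q(1-\Pi)$, is a sum of terms $A_cq''A_d$. Replace $A$ by $\tilde A$, and the kinetic energy by $H_0$. The error is $U$ times an odd local operator, to which the same step applies. After $n$ steps, every odd local operator has the form

$$B_a=[H_0,K_a]+R_a,\qquad R_a=\sum\tilde A_c^\dagger\,q''\tilde A_d+U^nB'_a. \tag{S5}$$

Stationarity gives $\langle[H_0,K_a]\rangle=h\langle[O,K_a]\rangle-V_C\langle[Y,K_a]\rangle$. With (S4), this shows that

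$$\langle B_a\rangle=\tilde O(h)\quad\text{for every odd local }B_a. \tag{S6}$$

From now on $K_a$ and $R_a$ refer to $B_a=\eta_a$. Taking real and (anti-)Hermitian parts gives the symmetries stated in Lemma 1. Put $\mathcal K=\sum_as_aK_a$.

In $\langle s_aR_a\rangle$, replace both factors $\tilde A$ by $hA'$. What remains is $h^2$ times an odd operator. The operators $K_aR_a$, $R_aK_a$ and $[s_aR_a,\mathcal K]$ are even, and each of their terms begins with $\tilde A^\dagger$ or ends with $\tilde A$, up to $O(U^n)$. One replacement turns them into $h$ times an odd operator. By (S6),

$$\langle s_aR_a\rangle=\tilde O(h^3),\qquad \langle K_aR_a\rangle,\ \langle R_aK_a\rangle,\ \langle[s_aR_a,\mathcal K]\rangle=\tilde O(h^2). \tag{S7}$$

Stationarity, (S6) and (S7) give Eq. (2).

At $U=0$, $K_a$ is a one-body operator with $K_a|k=0\rangle=\frac14|k=\pi\rangle$. Lemma S(b) then gives $\gamma=\frac12+o(1)$.

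For $b\ne a$, both $[\eta_b,K_a]$ and $[\eta_b+R_b,K_a]$ have the form $Uq_{ab}+O(U^2)$ with a two-body kernel. In particular $w=O(U)$. For both operators,

$$\sum_{x_b,x_a',x_b'}q(x_a,x_b;x_a',x_b')=-\tfrac14. \tag{S8}$$

To check this, take two atoms with $h=V_C=0$, ground state $\psi_0$ and energy $E$. The filter identity gives $R_a\psi_0=O(U^n)$. Up to $O(U^n)$, both commutators therefore have expectation $2\langle\eta_2(H_0-E)^{-1}\eta_1\rangle$.

This expression is $-\partial_{h_1}\partial_{h_2}E$ for the perturbation $-h_1\eta_1-h_2\eta_2$. The free densities are $(1+h_i\eta/2)/N_s$ to first order in $h_i$. The interaction energy to first order in $U$ is thus $U(1+h_1h_2/4)/N_s$, which gives (S8). ∎

*Spin correlations and proof of Lemma 2.* Put $\sigma=\beta^3$, so that $h^2\le\sigma\le Ch$ and $h\le\beta$.

The trial state $\phi$ with independent unbiased spins gives $\langle H_0\rangle_\phi\ge E_N$. Hence

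$$\sum_{X\sim X'}\phi(X)\phi(X')\|\hat\Psi(X)-\hat\Psi(X')\|^2=\langle H_0\rangle_\Psi-\langle H_0\rangle_\phi\le CNh^2.$$

By Lemma S(b), for short moves $X\to X'$,

$$\mathbb E\|\hat\Psi(X)-\hat\Psi(X')\|^2\lesssim h^2. \tag{S9}$$

**Step 1: a dressed spin flip.** Flipping $s_a$ changes $H$ to $H'=H+2hs_a\eta_a-2V_CY_a$, where $Y_a=\sum_{b\ne a}s_as_b\delta_{ab}$. For $\varphi=(1-2hs_aK_a)\Psi$,

$$(H'-E_N)\varphi=\big\{2hs_aR_a+2h^2(s_a[O,K_a]-2\eta_aK_a)-2V_CY_a+hV_CB_a\big\}\Psi,$$

with $B_a$ odd. Using (S6), (S7) and $\gamma=2\langle\eta_aK_a\rangle$,

$$\langle\varphi,(H'-E_N)\varphi\rangle=2h^2w-2V_Cy+\tilde O(h^4)\lesssim\sigma^2. \tag{S10}$$

**Step 2: exchange of neighboring spins.** For fixed $s$, let $\psi'>0$ be the ground state of $H'$. Its energy is at least $E_N$, so (S10) bounds the form (S1) for $u=\varphi/\psi'$. Where $\varphi>0$, each term of (S1) is at least $\varphi(X)\varphi(X')[\log u(X)-\log u(X')]^2$.

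Let $b$ be the atom after $a$, with ties ordered by label, and suppose $s_b=-s_a$. Then $\psi'$ is symmetric in $x_a$ and $x_b$. By Lemma S, outside a negligible event these positions can be exchanged in $\tilde O(1)$ hops, along which $\varphi$ stays comparable to $\Psi(X,s)$. Each hop is used by $\tilde O(1)$ such paths. So the exchange changes $\log\varphi$ by $\tilde O(\sigma)$ in $L^2$.

Put $\theta_a(X)=2h(K_a\phi)/\phi$. We may assume $|\theta_a|\lesssim h$, by setting it to zero on a negligible event. Equation (S9) gives $\log\varphi=\log\Psi-s_a\theta_a+\tilde O(h^2)$ in $L^2$.

By Bose symmetry, exchanging the two positions is the same as exchanging the two spins, $s\to s^{ab}$. Outside a negligible event we therefore have, in $L^2$,

$$\Lambda:=\log\frac{\Psi(X,s)}{\Psi(X,s^{ab})}=\tfrac12(s_a-s_b)(\theta_a-\theta_b)+\tilde O(\sigma).$$

If $\Xi$ does not depend on $s_a$ or $s_b$, then exactly $\mathbb E[\Xi(s_a-s_b)|X]=\mathbb E[\Xi(s_a-s_b)\tanh\Lambda|X]$.

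Number the atoms along the ring, with $a$ as number 0. The law is invariant under shifts of this numbering. Define $\|A\|_*=\mathbb E\,\big|\mathbb E[A|X,a]\big|$. For $\Xi$ independent of $s_j$ and $s_{j+1}$, we have shown

$$\big\|\Xi\,[s_j-s_{j+1}-(\theta_j-\theta_{j+1})(1-s_js_{j+1})]\big\|_*\lesssim\sigma\|\Xi\|_2. \tag{S11}$$

In particular, $\|\Xi(s_j-s_{j+1})\|_*\lesssim h\|\Xi\|_2$.

The bias in (S11) telescopes. Put $\tilde s_j=s_j-\theta_j(1-s_js_{j+1})$. Then $\tilde s_j-\tilde s_{j+1}$ equals the bracket in (S11) plus

$$\theta_{j+1}\big[s_j(s_{j+1}-s_{j+2})+s_{j+2}(s_j-s_{j+1})\big].$$

For $\Xi$ independent of $s_j,s_{j+1},s_{j+2}$, it follows that

$$\|\Xi(\tilde s_j-\tilde s_{j+1})\|_*\lesssim\sigma\|\Xi\|_2. \tag{S12}$$

**Step 3: block averages.** We double block sizes, as in the multiscale replacement argument of [14]. Let $M$ be a power of two comparable to $\beta^{-2}$. Let $\bar s$ be the mean of $s_j$ over $|j|\le M$, and set

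$$Z=\mathbb E\,\bar s^2,\qquad\mathcal E=\beta^2+\beta\sqrt Z.$$

Consider pairs $i,j\in[-M,M]$ with $j\ge i+2$, and let $\Omega$ be the largest value of $\|\tilde s_i\tilde s_j\|_*$. Let $u_r$ and $v_r$ be the means of $\tilde s$ over $(i-r,i]$ and $[j,j+r)$. For $r\le M$ their squared $L^2$ norms are at most $C/r+\Omega$.

Double one factor at a time. By (S12),

$$\|u_rv_r-u_{2r}v_{2r}\|_*\lesssim r\sigma\,(r^{-1/2}+\sqrt\Omega).$$

Sum over scales. Then move the two blocks outward to $(-3M,-2M]$ and $[2M,3M)$, with means $u$ and $v$, at the same cost as the last scale. This gives

$$\|\tilde s_i\tilde s_j-uv\|_*\lesssim\beta^2+\beta\sqrt\Omega.$$

The product $uv$ is the same for all pairs. Averaging over pairs replaces it by $\bar s^2$, at a further cost $\tilde O(\beta^2+h\sqrt Z)$. Hence $\Omega\lesssim Z+\beta^2$ and $\|\tilde s_i\tilde s_j-\bar s^2\|_*\lesssim\mathcal E$.

To remove the tildes, let $\Xi$ be bounded and depend only on $X$ and on spins on one side of $i$. Move $s_i$ one step to the other side, replace it by $\tilde s$, and then by a block mean. This gives $\|\Xi s_i\|_*\lesssim\beta+\sqrt Z$.

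Up to $\tilde O(h^2)$, every term of $s_is_j-\tilde s_i\tilde s_j$ has this form with an extra factor $\theta$. For adjacent indices, first use (S11) to replace $s_{i+1}$ by $s_{i+2}$. Its bias term has the same form. Therefore

$$\|s_is_j-\bar s^2\|_*\lesssim\mathcal E\qquad(i\ne j,\ |i|,|j|<M). \tag{S13}$$

This already gives $|y|\lesssim Z+\beta^2$.

**Step 4: the sign of $w$.** Put $C_{ab}(X)=\mathbb E[s_as_b|X]$ and $Z_a(X)=\mathbb E[\bar s^2|X,a]$. For a short move,

$$\sum_ss_as_b\hat\Psi(X,s)\hat\Psi(X',s)=\tfrac12[C_{ab}(X)+C_{ab}(X')]+O(\|\hat\Psi(X)-\hat\Psi(X')\|^2).$$

The move changes $\sqrt{Z_a}$ by at most $\|\hat\Psi(X)-\hat\Psi(X')\|+\tilde O(1/M)$. Let $X^*$ be $X$ with $b$ moved onto $a$. By (S9) and (S13), the left side can be replaced by $Z_a(X^*)$, with mean error $\tilde O(\mathcal E)$.

Lemma S(b) replaces $\phi(X)\phi(X')$ by $\phi(X^*)^2$, with relative error $\tilde O(U^{1/3})$. Summing the kernel with (S8) gives

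$$w=-\tfrac U4\zeta+U\,\tilde O(U^{1/3}Z+\mathcal E),\qquad\zeta=\mathbb E[(n_{x_a}-1)Z_a].$$

The error includes the terms of order $U^2$, which the same replacement bounds by $U^2\tilde O(Z+\mathcal E)$.

Finally, moving the next atom onto $a$ shows $Z\lesssim\zeta+\mathcal E$. Young's inequality now gives (3). ∎

*Trial states and proof of Lemma 3.*

**A controlled unitary flow.** Put $r=U^{-\delta_0}$. Delete from $K_a$ the matrix elements of diameter greater than $r$. Also delete those for which more than $r^2$ atoms lie within $2r$ of $a$, before or after the move. The resulting $\bar{\mathcal K}$ is still anti-Hermitian.

From any configuration, at most $r^C$ retained moves touch a given site. Under $e^{\tau\bar{\mathcal K}}$, the moments $G_m=\sum_x(1+n_x)^m$ therefore obey

$$|\partial_\tau\langle G_m\rangle|\le C_mr^C\langle G_m\rangle,$$

with the exponent $C$ independent of $m$. Choose $\delta_0$ so that $r^C\le U^{-1/2}$. All moments per site then stay bounded for $|\tau|\le U^{1/2}$, and the deleted elements contribute negligibly.

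Thus $\partial_\tau\langle B_a\rangle=\langle[B_a,\mathcal K]\rangle$ up to a negligible error, for every local $B_a$. Iterating gives Taylor expansions whose remainders are uniform in $N$.

**Removing the field.** Put $\Phi=e^{-h\bar{\mathcal K}}\Psi$. In the expansion of $\langle H_0\rangle_\Phi/N$, Eqs. (2) and (S7) give $-h\mu$ at first order and $h\mu/2$ at second order. The third-order coefficient is odd, so (S6) applies. At a minimizer $\mu\to h/2v$, and therefore

$$\langle H_0\rangle_\Phi/N=F_v(h)-\tfrac12V_Cy+\tilde O(h^4).$$

The same estimates give

$$\langle[\eta_a+R_a,K_a]\rangle_\Phi=\gamma+\tilde O(h^2),\qquad\frac1{2v}=\gamma+w+\tilde O(h^2).$$

**Inserting new spins.** Keep the old spins as spectators. Give the atoms new spins $s'$ in a real normalized state $\chi(X)$, and put $\Phi'=\Phi\otimes\chi$. Primed operators are built with $s'$, and $\mathcal R'=\sum_as'_aR_a$.

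Use $e^{\pm g\bar{\mathcal K}'}\Phi'$ as trial states at fields $\pm g$, and average the two energies. Odd powers of $g$ cancel, leaving

$$E_N(g)\le\langle H_0+V_CY'\rangle_{\Phi'}-\tfrac12g^2\langle[O'+\mathcal R',\mathcal K']\rangle_{\Phi'}+O(Ng^4).$$

Suppose $\|\chi(X)-\chi(X')\|^2\lesssim\Gamma$ for short moves. Spin-independent local operators then have the same expectation in $\Phi'$ and $\Phi$, up to $\tilde O(\Gamma)$. Adding $g^2/4v$ proves (4), with

$$y'=2\langle Y'\rangle_{\Phi'}/N,\qquad w'=\sum_{b\ne a}\langle s'_as'_b[\eta_b+R_b,K_a]\rangle_{\Phi'}.$$

**The three spin states.** The polarized state has all $s'_a=1$. Its bound on $y'$ follows from (S3), since local expectations in $\Phi$ and $\Psi$ differ by $O(h)$. The transverse state has equal amplitudes for all $s'$, so $y'=w'=0$.

For the squeezed state [15], divide the ring into blocks of length $\ell$. On each block take a tent function $0\le f\le1$ that vanishes at the ends, and set $f=0$ on leftover sites. With $\kappa=\lambda/\ell$ and $f_a=f(x_a)$, define

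$$\chi(X,s')\propto\prod_{\text{blocks }B}\Big(1-\kappa\sum_{a<b\in B}f_af_bs'_as'_b\Big).$$

Outside a negligible event, the blocks near $a$ hold $\tilde O(\ell)$ atoms. Distinct products of spins are orthonormal. Each factor therefore has squared norm $1+\tilde O(\lambda^2)$. For $a$ and $b$ in one block,

$$\langle\chi,s'_as'_b\chi\rangle=-2\kappa f_af_b\,[1+\tilde O(\lambda)],$$

and for different blocks the expectation vanishes.

A short move changes a bounded number of the $f_a$ by $\tilde O(1/\ell)$. Hence $\|\chi(X)-\chi(X')\|^2\lesssim\kappa^2/\ell=\lambda^2/\ell^3$. For nearby $a$ and $b$ it follows that

$$\langle\chi(X),s'_as'_b\chi(X')\rangle=-2\kappa f_a^2+\tilde O(\kappa\lambda).$$

This gives $|y'|\lesssim\kappa$. To evaluate $w'$, replace $\Phi$ by $\Psi$ in the remaining local expectation, and use Lemma S(b) and (S8):

$$w'=\tfrac12U\kappa\,\big\{\mathbb E[f_a^2(n_{x_a}-1)]+\tilde O(\lambda)\big\}.$$

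By (S3), $w'\gtrsim U\lambda/\ell$. ∎
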